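\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\bK}{\mathbf K}
\newcommand{\bR}{\mathbf R}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ind}{ind}

\title[Euler characteristic and signature by counting]
{Euler characteristic and signature near a non-singular tropical limit:
a proof by counting solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brugall\'e proved that, for a real variety close to a non-singular tropical
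limit, the Euler characteristic of the real part equals the signature of the
complex part. We give a proof that needs no semistable model, no unimodular
triangulation, no motivic nearby fibre and no limit mixed Hodge structure.
Both invariants count solutions of equations. We sort the solutions by their
leading terms and apply the Brianchon--Gram identity.
\end{abstract}

\maketitle

\section{Introduction}

A real algebraic variety $U$ \emph{satisfies $\chi=\sigma$} if
$\chi^c(\R U)=\sigma(\C U)$. Here $\chi^c$ is the Borel--Moore Euler
characteristic, and $\sigma$ is the extension of the signature of smooth
projective varieties to a ring homomorphism $K_0(\mathrm{Var}_\C)\to\Z$.
The existence of this extension is presupposed by the following statement,
and we use nothing else about it.

\begin{thm}[{Brugall\'e \cite[Theorem 1.2]{Br}}]\label{A}
Let $\Delta$ be the fan of a non-singular projective toric variety
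$\Tor(\Delta)$. Let $(X_t)_{t\in D^*}$ be a non-singular real analytic family
of algebraic subvarieties of $\Tor(\Delta)$ admitting a $\Q$-non-singular
tropical limit. Then $X_t\cap\Tor(\delta)$ satisfies $\chi=\sigma$ for every
subfan $\delta\subset\Delta$ and every small real $t\neq0$.
\end{thm}

\subsection*{Known proofs}
Itenberg \cite{It} treated surfaces in $\PP^3$, Bertrand \cite{Be}
hypersurfaces, and Bertrand and Bihan \cite{BB} complete intersections. Arnal
\cite{Ar} and Renaudineau and Shaw \cite{RS} gave proofs in such cases by
tropical homology.

I know of two proofs in general. The simpler one is Brugall\'e's. It uses a
semistable model of the family \cite[Proposition 51]{IKMZ}, which rests on the
unimodular triangulation theorem of \cite{KKMS}. It then computes $\sigma$
from the central fibre through the motivic nearby fibre \cite{DL} and its
relation to the limit mixed Hodge structure. The proof of Rau, Renaudineau and
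Shaw \cite[Corollary 1.5]{RRS} also uses a semistable model, followed by a
patchworking theorem and tropical homology.

\subsection*{What is new}
We remove both deep inputs of Brugall\'e's proof: the semistable model and the
theory of nearby fibres. One elementary argument, which applies to both
invariants, takes their place.
\begin{enumerate}
\item By Morse theory, $\chi^c$ is a signed count of solutions of equations in
a point and its tangent space. By Hirzebruch's signature theorem, $\sigma$ is
a weighted count of the same kind.
\item Each solution is a Puiseux series $t^w(a+o(1))$. By the implicit
function theorem, the solutions with exponent $w$ can be counted on the
initial degeneration at $w$.
\item By the Brianchon--Gram identity, any invariant computed in this way
obeys inclusion--exclusion over the bounded cells of the tropical variety.
\end{enumerate}
In the notation of Section~\ref{notation}, the outcome is the following.

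\begin{thm}\label{B}
Let $Z$ be a sch\"on subvariety of a torus over the field of real convergent
Puiseux series. Let $\varphi(U)$ denote either $\chi^c(\R U)$ or
$\sigma(\C U)$. Then for small $t>0$,
\[
\varphi(Z_t)=\sum_{\tau\text{ bounded cell of }\Trop Z}
(-1)^{\dim\tau}\,\varphi(\ini_\tau Z).
\]
\end{thm}

For a non-singular tropical limit, each $\ini_\tau Z$ is the complement of a
real hyperplane arrangement, and Theorem~\ref{A} follows.

The novelty claimed is the proof. For $\sigma$, the formula of
Theorem~\ref{B} is due to Katz and Stapledon \cite[Corollary 1.4]{KS}, who
derive it from the motivic nearby fibre; we do not use their result. Ending
with hyperplane arrangements is Brugall\'e's idea. Counting with the
logarithmic Gauss map appears in \cite{FK,Hu}, and sorting such solutions
tropically appears in \cite{BLR,Ag}. The appendix only translates the
definition of tropical limit in \cite{IKMZ} into the language of valuations.

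\section{Notation}\label{notation}

Let $\bK$ be the field of convergent complex Puiseux series in $t$, and $\bR$
the subfield of series with real coefficients. These fields are algebraically
closed and real closed, respectively. A variety $Z$ over either field has a
fibre $Z_t$ for small $t>0$. By the Tarski--Seidenberg principle, first-order
properties of $Z$, such as smoothness, transversality or the number of
solutions of a system, pass to $Z_t$ for all small $t>0$.

Let $T=\mathbb G_m^n$, and let $Z\subset T_\bK$ be a closed subscheme of pure
dimension $d$. For $w\in\Q^n$, the \emph{initial degeneration}
$\ini_wZ\subset T_\C$ is the flat limit of $t^{-w}Z$ as $t\to0$. Every point
of $Z(\bK)$ can be written uniquely as
\[
z=t^w(a+o(1)),\qquad w\in\Q^n,\quad a\in\ini_wZ .
\]
For $u\in\Q^n$ we write $Z^u\subset T_\bK$ for the initial degeneration with
respect to the trivial valuation of $\bK$. It is the flat limit of $r^{-u}Z$
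as a new variable $r$ tends to $0$. We write $P^\circ$ for the relative
interior of a polyhedron $P$.

We use two basic facts from Gr\"obner theory \cite[Chapters 2 and 3]{MS}.
\begin{itemize}
\item[(G1)] The schemes $\ini_wZ$ and $Z^u$ are empty or of pure dimension
$d$. The first is constant on the relatively open cells of a finite rational
polyhedral decomposition of $\R^n$. The second is constant on the relatively
open cones of a complete fan, the Gr\"obner fan. On each such cone, $Z^u$ is
defined by the initial forms of finitely many equations of $Z$, and these
forms do not depend on $u$.
\item[(G2)] For small rational $\varepsilon>0$,
\[
\ini_v(\ini_wZ)=\ini_{w+\varepsilon v}Z,\qquad
(Z^u)^v=Z^{u+\varepsilon v},\qquad
\ini_w(Z^u)=\ini_{w+u/\varepsilon}Z .
\]
\end{itemize}
The three identities have the same proof. Each is clear for a single
polynomial. This gives an inclusion between the corresponding homogeneous
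ideals, which have the same Hilbert function.

The cells $\tau$ on which $\ini_wZ$ is non-empty form the tropical variety
$\Trop Z$. We write $\ini_\tau Z$ for the value on $\tau^\circ$. We always
subdivide so that no cell contains a line.

We call $Z$ \emph{sch\"on} if every $\ini_wZ$ is smooth. In that case, given
$a\in\ini_wZ$, put $t=s^N$ with $N$ sufficiently divisible. The closure of
$t^{-w}Z$ is flat over the $s$-disc and has smooth central fibre. Near $(a,0)$
it is therefore a smooth family, with an analytic parametrization
\begin{equation}\label{chart}
(x,s)\longmapsto (a(x,s),s),\qquad x\in\C^d,\quad a(0,0)=a .
\end{equation}
We can take it real if $Z$ and $a$ are real. In particular, a sch\"on scheme
is smooth.

\section{Both invariants are sums of local terms}

\begin{prop}\label{local}
Let $\mathcal Z$ be a finite set of $d$-dimensional sch\"on subvarieties of
$T$ over $\bR$, and let $\mathcal W$ be the finite set of their initial
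degenerations. For either invariant $\varphi$ there is a function
$\iota\colon\Q^n\times\mathcal W\to\Q$, with $\iota(w,\emptyset)=0$, such that
\[
\varphi(Z_t)=\sum_{w\in\Q^n}\iota(w,\ini_wZ)
\]
for all $Z\in\mathcal Z$ and small $t>0$. Only finitely many terms are
non-zero.
\end{prop}

The proof occupies this section.

\subsection{Solutions and their leading terms}
Let $G$ be the Grassmannian of $d$-planes in the Lie algebra of $T$. A smooth
$d$-dimensional $W\subset T$ has a logarithmic Gauss map
$\gamma_W\colon W\to G$, $a\mapsto a^{-1}T_aW$. Given a smooth projective
toric variety $Y\supset T$, define maps from $Z\in\mathcal Z$ and from
$W\in\mathcal W$ to $Y\times G$ by
\[
g_Z(z)=(z,\gamma_Z(z)),\qquad
g_{w,W}(a)=\Bigl(\lim_{t\to0}t^wa,\ \gamma_W(a)\Bigr).
\]
There are only finitely many maps $g_{w,W}$, since the limit depends on $w$
only through the cone of the fan of $Y$ that contains it.

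Let $(k,\mathbf k)$ be $(\R,\bR)$ or $(\C,\bK)$, and let
$S\subset(Y\times G)(k)$ be an algebraic subset, independent of $t$. Call a
solution $a$ of $g(a)\in S$ \emph{simple} if $S$ is given near $g(a)$ by $d$
equations $h=0$ such that $h\circ g$ has non-zero Jacobian at $a$.

\begin{lem}\label{lift}
Suppose that, for every $w$, all solutions $a\in(\ini_wZ)(k)$ of
$g_{w,\ini_wZ}(a)\in S$ are simple. Then $t^w(a+o(1))\mapsto(w,a)$ is a
bijection from the solutions $z\in Z(\mathbf k)$ of $g_Z(z)\in S$ to the set
of these pairs $(w,a)$. The solutions $z$ are simple, and hence finite in
number.
\end{lem}

\begin{proof}
In the chart \eqref{chart}, put $\Psi(x,s)=g_{Z_t}(t^wa(x,s))$. The map
$s\mapsto t^w\in Y$ extends to $s=0$, and translations do not change the Gauss
map. So $\Psi$ extends analytically to $s=0$, with
$\Psi(x,0)=g_{w,\ini_wZ}(a(x,0))$. As $S$ is closed, the leading term of a
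solution is a solution.

Conversely, let $a$ be a solution. By the implicit function theorem,
$h(\Psi(x,s))=0$ has exactly one solution $x(s)$ tending to $0$. It is
$k$-analytic in $s$, and its Jacobian is non-zero for small $s$.
\end{proof}

\subsection{The Euler characteristic}
For $c\in(-1,1)^n$ and $w\in\Q^n$, consider the functions on $(\R^*)^n$
\[
f_w(z)=\sum_{i:\,w_i=0}\log\bigl(|z_i|+|z_i|^{-1}\bigr)
+\sum_i(c_i-\sgn w_i)\log|z_i|,\qquad f=f_0 .
\]
By Sard's theorem, adding a generic linear function to a smooth function on a
submanifold of $\R^n$ makes it Morse. Applying this in the coordinates
$\log|z_i|$, fix $c$ so that every $f_w$ is Morse on $\R W$ for every
$W\in\mathcal W$. Put
\[
\iota(w,W)=\sum_{a\text{ critical for }f_w|_{\R W}}(-1)^{d+\ind a}.
\]

Take $Y=(\PP^1)^n$. We have
\[
df=\sum_i\alpha_i(z)\frac{dz_i}{z_i},\qquad
\alpha_i(z)=\frac{z_i^2-1}{z_i^2+1}+c_i ,
\]
and the covector $\alpha$ is regular on all of $\R Y$. Let
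$S=\{(z,\Pi):\alpha(z)|_\Pi=0\}$. The pull-back of $df$ by $a\mapsto t^wa$ is
analytic at $s=0$, where it equals $df_w$. Thus the real solutions for $g_Z$
are the critical points of $f$, and those for $g_{w,W}$ are the critical
points of $f_w$.

By Lemma~\ref{lift}, the critical points of $f$ on $\R Z_t$ are finite in
number and correspond to the pairs $(w,a)$ with $a$ critical for $f_w$ on
$\R\ini_wZ$. In the chart \eqref{chart} the Hessians converge, so
corresponding points are non-degenerate of the same index. Since $f$ is proper
and bounded below, Poincar\'e duality and Morse theory give
\[
\chi^c(\R Z_t)=(-1)^d\chi(\R Z_t)=\sum_w\iota(w,\ini_wZ).
\]

\subsection{The signature}
Now choose $Y$ so that its fan refines the Gr\"obner fans of all
$Z\in\mathcal Z$. The following fact is standard \cite{Te,LQ}; we include the
proof.

\begin{lem}\label{transverse}
The closure $\overline Z\subset Y_\bK$ is smooth and transverse to all torus
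orbits.
\end{lem}

\begin{proof}
Let $O_\rho$ be the orbit of a cone $\rho$, and let $u\in\rho^\circ$. By (G2),
$Z^u$ is sch\"on, hence smooth. Take the equations of $Z$ given by (G1), and
divide each by a monomial of its initial form. They become regular along
$O_\rho$, and they restrict there to their initial forms. So at any point of
$\overline Z\cap O_\rho$, some $n-d$ of them have independent differentials
along $O_\rho$. These define a smooth $d$-dimensional germ transverse to
$O_\rho$. It contains the germ of $\overline Z$, and so equals it.
\end{proof}

By transversality, the Lie algebra of $T$ surjects onto the normal bundle of
$\overline Z$. The kernel extends $\gamma_Z$, and so $g_Z$, to $\overline Z$.
The normal bundle is then the pull-back of the tautological quotient bundle
$Q$ on $G$. Let $D_i$ be the toric divisors of $Y$. Inclusion--exclusion and
Hirzebruch's signature theorem \cite[\S\S8--9]{Hi} give
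\[
\sigma(Z_t)=\sum_J(-1)^{|J|}\,
\sigma\Bigl(\overline Z_t\cap\bigcap_{i\in J}D_i\Bigr)
=\int_{\overline Z_t}g_{Z_t}^*\theta,
\qquad
\theta=\frac{L(TY)}{L(Q)}\prod_i(1-\tanh D_i).
\]
All that matters is that $\theta\in H^*(Y\times G;\Q)$ does not depend on $Z$.

Write the part of $\theta$ of degree $2d$ as $\sum_jq_j[S_j]$ with
$q_j\in\Q$, where each $S_j$ is the product of an intersection of very ample
divisors of $Y$ and a Schubert variety of $G$. Choose the divisors and the
Schubert varieties in general position. By the Kleiman--Bertini theorem
\cite{Kl}, all solutions of $g_{w,W}(a)\in S_j$ are then simple. Moreover,
$S_j$ misses $g_Z(\overline Z\setminus Z)$, which has dimension less than $d$.
This last condition is non-empty and Zariski open over $\bK$. It can be met by
a choice over $\C$, because the complex points of the parameter space are
Zariski dense over $\bK$.

Put
\[
\iota(w,W)=\sum_jq_j\,\#\,g_{w,W}^{-1}(S_j).
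\]
By Lemma~\ref{lift}, all points of $g_Z^{-1}(S_j)$ are simple, and
\[
\sigma(Z_t)=\sum_jq_j\,\#\,g_Z^{-1}(S_j)=\sum_w\iota(w,\ini_wZ).
\]
This proves Proposition~\ref{local}.\qed

\section{Proof of Theorem \ref{B}}

For a face $\tau$ of a polyhedron $P$, pick $w_\tau\in\tau^\circ$ and consider
the open tangent cone
\[
C_\tau P=\{w:\ w_\tau+\varepsilon(w-w_\tau)\in P^\circ
\text{ for all small }\varepsilon>0\}.
\]
If $P$ contains no line, then
\begin{equation}\label{BG}
\mathbf 1_{P^\circ}(w)=\sum_{\tau\text{ bounded face of }P}
(-1)^{\dim\tau}\,\mathbf 1_{C_\tau P}(w).
\end{equation}
Indeed, for a closed polytope and its closed tangent cones this is the
classical Brianchon--Gram identity \cite[Chapter 11]{BR}. Evaluating that
identity at $w+\varepsilon(w-p)$, with $p\in P^\circ$, gives the open version.
If $P$ is unbounded, truncate it to a polytope by a half-space whose interior
contains $w$ and all vertices. Each unbounded face then gives two faces, whose
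terms cancel.

For each bounded cell $\tau$ of $\Trop Z$, take $w_\tau$ rational and define
a variety over $\bR$ by
\[
Z_\tau=t^{w_\tau}\cdot\ini_\tau Z .
\]
Its fibres are real translates of $\ini_\tau Z$. By (G2),
$\ini_wZ_\tau=\ini_{w_\tau+\varepsilon(w-w_\tau)}Z$. This equals $\ini_PZ$ if
$w\in C_\tau P$ for a cell $P\supset\tau$ of $\Trop Z$, and it is empty if
there is no such cell. In particular $Z_\tau$ is sch\"on.

Apply Proposition~\ref{local} to the set consisting of $Z$ and the $Z_\tau$.
For every $w$, identity \eqref{BG} gives
\begin{align*}
\sum_{\tau}(-1)^{\dim\tau}\iota(w,\ini_wZ_\tau)
&=\sum_P\iota(w,\ini_PZ)\sum_{\tau\subset P}
(-1)^{\dim\tau}\mathbf 1_{C_\tau P}(w)\\
&=\iota(w,\ini_wZ),
\end{align*}
where $\tau$ runs over bounded cells and $P$ over all cells. Summing over $w$
proves the theorem.\qed

\section{Proof of Theorem \ref{A}}\label{end}

Replacing $t$ by $-t$ if necessary, we may assume $t>0$. In the language of
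valuations, the hypothesis gives the following (see the appendix). The $X_t$
are the fibres of a reduced variety $X\subset\Tor(\Delta)$ over $\bR$. It has
pure dimension $d$, it is the closure of $Z=X\cap T$, and:
\begin{itemize}
\item[(a)] $\Trop Z$ has all multiplicities equal to $1$, and each of its
tangent cones is, in a suitable basis of $\Z^n$, the support of the Bergman
fan of a matroid;
\item[(b)] for each $\rho\in\Delta$, the intersection $X\cap O_\rho$ is empty
or has dimension at most $d-\dim\rho$.
\end{itemize}

\subsection*{Step 1: the initial degenerations are linear}
This is well known; compare \cite[Proposition 4.2]{KP}. Let $w\in\Trop Z$ be
rational. By (a) and (G2), in suitable monomial coordinates $\Trop(\ini_wZ)$
is a Bergman fan with multiplicities $1$. The degree in $\PP^n$ of the closure
of a cycle in $T$ equals the degree of its tropicalization
\cite[\S3.6]{MS}, and a Bergman fan has degree $1$ \cite{Fi}. So, as a cycle,
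$\ini_wZ$ is $\Lambda\cap T$ for a linear subspace $\Lambda\subset\PP^n$. This
subspace is real because $Z$ is.

There are no embedded components, by Hironaka's argument. The closure of
$t^{-w}Z$ over the $s$-disc is reduced and of pure dimension $d+1$. Near a
point of $\Lambda\cap T$, a linear projection onto $\Lambda$, together with
$s$, makes it a finite branched cover of a ball in $\Lambda\times\C$. The
degree of this cover is the multiplicity of $\Lambda$ in the central fibre,
which is $1$. By Riemann's extension theorem the cover is an isomorphism.
Hence $\ini_wZ=\Lambda\cap T$ as a scheme, and $Z$ is sch\"on.

\subsection*{Step 2: the open part}
By inclusion--exclusion over the coordinate hyperplanes, the class of
$\Lambda\cap T$ is a signed sum of classes of projective spaces with their
standard real structure. Both $\chi(\R\PP^m)$ and $\sigma(\C\PP^m)$ are $1$
for even $m$ and $0$ for odd $m$. So every $\ini_wZ$ satisfies $\chi=\sigma$.
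By Theorem~\ref{B}, so does $Z_t$.

The same holds for $(Z^u)_t$ for any $u$, since by (G2) the initial
degenerations of $Z^u$ are among those of $Z$.

\subsection*{Step 3: the other orbits}
Let $\rho\in\Delta$, and let $p\colon T\to O_\rho=T/T_\rho$ be the projection.
Every point of $X$ is the limit of an arc $r^u(a+O(r))$ in $Z$, and the
leading coefficients $a$ of such arcs are the points of $Z^u$. Therefore
\[
X\cap O_\rho=\bigcup_{u\in\rho^\circ}p(Z^u).
\]
By (b), $p^{-1}(X\cap O_\rho)$ has dimension at most $d$. Each of these $Z^u$
is smooth and of pure dimension $d$, or empty. So it is a union of irreducible
components of $p^{-1}(X\cap O_\rho)$, and hence is $T_\rho$-invariant.

It follows that $Z^{u+\varepsilon v}=(Z^u)^v=Z^u$ for rational $v$ in the span
of $\rho$. By (G1), $Z^u$ is then independent of $u\in\rho^\circ$. Thus, over
$\bR$,
\[
Z^u=p^{-1}(X\cap O_\rho)\cong(X\cap O_\rho)\times\mathbb G_m^{\dim\rho}.
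\]
Both invariants are multiplicative and take the value $-2$ on $\mathbb G_m$.
So Step 2 shows that $X_t\cap O_\rho$ satisfies $\chi=\sigma$. Summing over
$\rho\in\delta$ proves Theorem~\ref{A}.\qed

\appendix
\section{From amoebas to valuations}

Tropical limits are often defined by valuations from the outset, as in
\cite{KS,RRS}. Theorem~\ref{A} refers to the definition by amoebas in
\cite{IKMZ}. We check that it gives the hypotheses used in
Section~\ref{end}.

Put $\Log_tz=(\log|z_i|/\log|t|)_i$. Up to a sign convention, the definition
provides the following. The $X_t$ have pure dimension $d$. As $t\to0$ in
$D^*$, the sets $\Log_tX_t$ converge in the Hausdorff sense to a rational
polyhedral complex $V$ of pure dimension $d$ in the tropical toric variety.
The tangent cones of $V\cap\R^n$ are supports of Bergman fans, and $V$ meets
the stratum of $\rho$ in dimension at most $d-\dim\rho$.

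Finally, every facet has weight $1$. To say what this means, take monomial
coordinates $(x,y)$ in which the facet is parallel to $\R^d\times0$, and a
small box $B'\times B''$ around an interior point. The weight is the degree,
for small $t$, of the proper projection
\[
X_t\cap\Log_t^{-1}(B'\times B'')\longrightarrow\Log_t^{-1}(B').
\]

\emph{Graphs.} Let $w$ be a rational interior point of a facet, and put
$t=s^N$ with $Nw\in\Z^n$. Since the weight is $1$, the part of $X_t$ over the
box, translated by $t^{-w}$, is the graph $y=h(x,s)$ of a holomorphic map.
Hausdorff convergence gives $\log|h_j|=o(\log|s|)$. By Riemann's extension
theorem, $h_j$ and $1/h_j$ extend holomorphically across $s=0$, for all
$x\in(\C^*)^d$.

\emph{The family is defined over $\bR$.} Embed $\Tor(\Delta)$ in a projective
space by monomials. The component of $X_t$ containing the graph above is cut
out by the forms of degree $\deg X_t$ that vanish on $t^w(x,h(x,s))$.
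Expanding in $x$ turns this vanishing into linear conditions with coefficients
meromorphic in $s$. By Cramer's rule, the component has equations meromorphic
at $s=0$.

Finitely many such graphs account for all components. Indeed, let $H$ be a
general linear subspace of codimension $d$, and $q$ a general rational vector.
The amoebas of $t^qH$ converge to a tropical linear space. By dimension, it
meets $V$ only in finitely many rational points, all interior to facets. Every
component of $X_t$ meets $t^qH$, so for small $t$ it contains the graph at one
of these points.

Hence the $X_t$ are the fibres of a reduced variety $X$ over $\bK$ in which
$Z=X\cap T$ is dense. It is invariant under conjugation, so it is defined over
$\bR$.

\emph{Conditions {\rm(a)} and {\rm(b)}.} Evaluating $\bK$-points at small $t$
shows that $\Trop(X\cap O_\rho)$ lies in the corresponding stratum of $V$.
Tropicalization preserves dimension, so (b) holds. At a rational interior
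point $w$ of a facet of $V$, the scheme $\ini_wZ$ is the graph of
$h(\cdot,0)$, which is non-empty, reduced and irreducible. So
$\Trop Z=V\cap\R^n$, with all multiplicities $1$. This gives (a).

\begin{thebibliography}{KKMS}

\bibitem[A+]{Ag} D. Agostini, T. Brysiewicz, C. Fevola, L. K\"uhne,
B. Sturmfels, S. Telen, \emph{Likelihood degenerations}, Adv. Math. 414
(2023).

\bibitem[Ar]{Ar} C. Arnal, Master's thesis (2017), as cited in \cite{Br}.

\bibitem[BR]{BR} M. Beck, S. Robins, \emph{Computing the continuous
discretely}, 2nd ed., Springer, 2015.

\bibitem[Be]{Be} B. Bertrand, \emph{Euler characteristic of primitive
$T$-hypersurfaces and maximal surfaces}, J. Inst. Math. Jussieu 9 (2010).

\bibitem[BB]{BB} B. Bertrand, F. Bihan, \emph{Euler characteristic of real
nondegenerate tropical complete intersections}, arXiv:0710.1222.

\bibitem[BLR]{BLR} B. Bertrand, L. L\'opez de Medrano, J.-J. Risler,
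\emph{On the total curvature of tropical hypersurfaces}, arXiv:1303.5334.

\bibitem[Br]{Br} E. Brugall\'e, \emph{Euler characteristic and signature of
real semi-stable degenerations}, arXiv:2110.09173.

\bibitem[DL]{DL} J. Denef, F. Loeser, \emph{Geometry on arc spaces of
algebraic varieties}, European Congress of Mathematics (Barcelona, 2000),
Birkh\"auser, 2001.

\bibitem[Fi]{Fi} A. Fink, \emph{Tropical cycles and Chow polytopes}, Beitr.
Algebra Geom. 54 (2013).

\bibitem[FK]{FK} J. Franecki, M. Kapranov, \emph{The Gauss map and a
noncompact Riemann--Roch formula for constructible sheaves on semiabelian
varieties}, Duke Math. J. 104 (2000).

\bibitem[Hi]{Hi} F. Hirzebruch, \emph{Topological methods in algebraic
geometry}, 3rd ed., Springer, 1966.

\bibitem[Hu]{Hu} J. Huh, \emph{The maximum likelihood degree of a very affine
variety}, Compos. Math. 149 (2013).

\bibitem[It]{It} I. Itenberg, \emph{Topology of real algebraic $T$-surfaces},
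Rev. Mat. Univ. Complut. Madrid 10 (1997).

\bibitem[IKMZ]{IKMZ} I. Itenberg, L. Katzarkov, G. Mikhalkin, I. Zharkov,
\emph{Tropical homology}, Math. Ann. 374 (2019), arXiv:1604.01838.

\bibitem[KP]{KP} E. Katz, S. Payne, \emph{Realization spaces for tropical
fans}, arXiv:0909.4582.

\bibitem[KS]{KS} E. Katz, A. Stapledon, \emph{Tropical geometry, the motivic
nearby fiber and limit mixed Hodge numbers of hypersurfaces},
arXiv:1404.3000.

\bibitem[KKMS]{KKMS} G. Kempf, F. Knudsen, D. Mumford, B. Saint-Donat,
\emph{Toroidal embeddings I}, Lecture Notes in Math. 339, Springer, 1973.

\bibitem[Kl]{Kl} S. Kleiman, \emph{The transversality of a general
translate}, Compos. Math. 28 (1974).

\bibitem[LQ]{LQ} M. Luxton, Z. Qu, \emph{Some results on tropical
compactifications}, Trans. Amer. Math. Soc. 363 (2011).

\bibitem[MS]{MS} D. Maclagan, B. Sturmfels, \emph{Introduction to tropical
geometry}, Grad. Stud. Math. 161, Amer. Math. Soc., 2015.

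\bibitem[RRS]{RRS} J. Rau, A. Renaudineau, K. Shaw, \emph{Real phase
structures on tropical manifolds and patchworks in higher codimension},
arXiv:2310.08313.

\bibitem[RS]{RS} A. Renaudineau, K. Shaw, \emph{Bounding the Betti numbers of
real hypersurfaces near the tropical limit}, arXiv:1805.02030.

\bibitem[Te]{Te} J. Tevelev, \emph{Compactifications of subvarieties of
tori}, Amer. J. Math. 129 (2007).

\end{thebibliography}
\end{document}
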